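\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Oml}{\Omega^{\log}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\title[Local monomialization for excellent rings]{Local monomialization for excellent rings of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local monomialization, valuation rings, monoidal transforms, excellent rings.}

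\begin{abstract}
Cutkosky proved that an extension of algebraic regular local rings of characteristic zero can be made monomial by monoidal transforms along any valuation, and asked what happens for general regular local rings. We prove that monomialization is possible for every essentially finitely generated extension of excellent regular local $\QQ$-algebras. For valuations of height one we drop both excellence and finite generation: an extension of finite residual transcendence degree can be monomialized if and only if bounded derivations extend.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

\subsubsection{The monomialization problem}
Let $R\subseteq S$ be an extension of regular local rings such that $S$ is essentially of finite type over $R$, and let $V$ be a valuation ring dominating $S$. The local monomialization problem, posed in this generality by Cutkosky \cite{C2}, asks whether one can blow up regular centers of $R$ and of $S$, localizing each time at the center of $V$, until regular parameters of the first ring become independent monomials in regular parameters of the second. This is the analogue of local uniformization for morphisms. Its birational case is the main step in the proof of Abhyankar's local factorization conjecture, see \cite{C1} and \cite{K}.

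\subsubsection{Known results}
For rings essentially of finite type over a field of characteristic zero the answer is positive. Cutkosky proved this in \cite{C1} when the extension of fraction fields is finite, and in \cite{C2} in general. He also showed that the answer is negative in positive characteristic \cite{C3}, and positive for defectless finite extensions of two-dimensional excellent rings \cite{C4}. To our knowledge, the preprint version of \cite{C1} states the case of a finite field extension also for excellent $\QQ$-algebras, under a finiteness assumption on the residue field, and we claim no novelty in that case. Analytic and quasianalytic analogues are proved in \cite{C5} and \cite{BB}.

If arbitrary birational modifications are allowed, then there are global results, due to Abramovich and Karu \cite{AK} for varieties and to Illusie and Temkin \cite{IT} for quasi-excellent schemes. They do not obtain the modifications by blowing up regular centers, which is the point of the problem. As far as we know, the problem has remained open for general excellent $\QQ$-algebras. Such rings may have too few derivations, and a valuation need not extend to the completion without increasing its height.

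\subsection{Main results}

\subsubsection{Extensions of finite type}
Our main result is Theorem~\ref{mainth}. It answers Cutkosky's question affirmatively for all excellent regular local rings containing $\QQ$. There is no restriction on the dimensions, the residue fields, the valuation or the transcendence degree of the extension. In addition, any given non-zero element of $S$ can be made a monomial.

\subsubsection{Arbitrary extensions}
Our second result, Theorem~\ref{heightoneth}, concerns valuations of height one. Here $R\subseteq S$ is any extension of regular local $\QQ$-algebras whose residue field extension has finite transcendence degree. Let $\wh L$ be the completion of $\Frac(S)$ with respect to the valuation. We show that $R\subseteq S$ can be monomialized if and only if every bounded derivation $R\to\wh L$ extends to a bounded derivation $S\to\wh L$. This applies, for instance, to all homomorphisms of power series rings whose Jacobian matrix has maximal rank. Example~\ref{example} shows that the last assertion fails in height two.

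\subsubsection{Overview of the paper}
In Section~\ref{logsec} we show that any non-zero element can be made a monomial without destroying a monomial extension. Section~\ref{onesec} treats valuations of height one, and Section~\ref{heightsec} deduces the general case.

\subsubsection{The method}
We use Cutkosky's theorem for algebraic local rings and valuations of height one, and do not reprove it. In height one we first make a Jacobian determinant monomial. A finite determinacy argument in the style of Tougeron \cite{To} then shows that, in suitable formal coordinates, the extension is given by rational functions. We monomialize this algebraic extension and approximate the formal coordinates by elements of the original ring. The approximation is harmless only if all exceptional divisors are monomial, and this is ensured by the relative principalization theorem of Section~\ref{logsec}. The latter is proved by the classical Tschirnhausen argument. See \cite{ATW} for a global theorem of a similar kind, which uses Kummer centers and assumes that there are enough derivations.

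For induction on height we monomialize separately a localization $R_P\subseteq S_Q$ and the quotient $R/P\subseteq S/Q$. We then combine the two results by blowing up $Q+(\zeta^l)$ for a monomial $\zeta$ and a large $l$. Temkin uses such blowings up, together with control of the exceptional divisor, to reduce local uniformization to height one \cite[\S2]{T2}. Earlier reductions of height are due to Cutkosky \cite{C1} for monomialization and to Novacoski and Spivakovsky \cite{NS} for local uniformization.

\subsection{Conventions}\label{conv}
All rings contain $\QQ$. The maximal ideal, residue field and completion of a local ring $A$ are denoted $\m_A$, $k_A$ and $\wh A$. An \emph{extension} of local rings is an injective local homomorphism. A \emph{partial family of parameters} of a regular local ring is a subset of a regular family of parameters.

The valuation of a valuation ring $V$ is denoted $v$ and written additively. For a subring $A\subseteq V$ we let $A_V$ be the localization of $A$ at $\m_V\cap A$.

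We will often use the following fact. If $A\subseteq B$ are domains and $\Frac(B)$ is algebraic over $\Frac(A)$, then any non-zero $f\in B$ divides a non-zero element of $A$, namely the constant term of an equation of minimal degree for $f$.

\section{Monomial and log smooth extensions}\label{logsec}

\subsection{Monomialization along a valuation}

\subsubsection{Monoidal transforms}
Let $A$ be a regular local ring dominated by a valuation ring $V$. Let $\cc\neq0$ be an ideal generated by a partial family of parameters, and let $e$ be a member of this family of minimal value. The regular local ring $A'=A[\cc/e]_V$ is the \emph{monoidal transform} of $A$ along $V$ with center $\cc$, and we call $e$ its \emph{exceptional element}. A \emph{monoidal sequence} is a finite succession of monoidal transforms.

\begin{defin}
An extension $R\subseteq S$ of regular local rings is \emph{monomial} if there are regular families of parameters $x_1,\dots,x_m$ of $R$ and $y_1,\dots,y_n$ of $S$, and units $\delta_i\in S$, such that
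\[x_i=\delta_i\,y_1^{a_{i1}}\cdots y_n^{a_{in}},\qquad 1\le i\le m,\]
and the matrix $(a_{ij})$ has rank $m$. If $V$ dominates $S$, then a \emph{monomialization} along $V$ consists of monoidal sequences $R\to R'$ and $S\to S'$ along $V$ such that $R'\subseteq S'$ and this extension is monomial.
\end{defin}

\begin{theor}[Cutkosky \cite{C2}]\label{cutth}
Let $R\subseteq S$ be an extension of regular local rings essentially of finite type over a field of characteristic zero. Then it admits a monomialization along any valuation ring of $\Frac(S)$ dominating $S$.
\end{theor}

\subsubsection{Marked rings}
Fix $V$ for the rest of this section. A \emph{marked ring} is an excellent regular local ring $A$ dominated by $V$, together with a partial family of parameters $x=(x_1,\dots,x_r)$ called the \emph{boundary}. A \emph{monomial} of $A$ is a unit times a product of powers of the $x_i$. Any divisor of a monomial is a monomial.

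A monoidal transform $A\to A'$ is \emph{admissible} if its center is generated by a subset of a regular family of parameters containing $x$. It is \emph{toric} if the center is generated by a subset of $x$. We mark $A'$ by the prime factors of $ex_1\cdots x_r$. Thus $e$ is a monomial of $A'$, and monomials stay monomials. A principal center does not change the ring, so adding a parameter to the boundary is an admissible transform.

\subsubsection{Resolution}
We need two forms of resolution of singularities. The first is Hironaka's principalization \cite{H}, read along $V$. The second is Temkin's semi-embedded desingularization \cite[\S1.1]{T1}. We say that an ideal on a regular scheme is monomial at a point if its stalk is generated by a product of powers of members of a regular family of parameters.

\begin{theor}\label{resth}
(i) If $A$ is a marked ring and $0\ne g\in A$, then $g$ becomes a monomial after an admissible sequence.

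(ii) Let $I\neq0$ be an ideal on an integral regular excellent noetherian $\QQ$-scheme. There is a sequence of blowings up with regular centers, all lying over the locus where $I$ is not monomial, such that the pullback of $I$ is monomial everywhere.
\end{theor}

\subsubsection{Toric transforms}
The following lemma is a standard form of the Perron algorithm.

\begin{lem}\label{toriclem}
Let $A$ be a marked ring. Each of the following can be achieved by toric transforms.

(i) A given finite set of monomials is totally ordered by divisibility.

(ii) The values of the boundary elements are linearly independent over $\mathbf{Z}$.

(iii) If $V$ has height one and $\nu$ is a given non-invertible monomial, then every monomial divides a power of $\nu$.
\end{lem}
\begin{proof}
(i) It suffices to make the exponents of a Laurent monomial $x^a$ have one sign. If both signs occur, choose $a_i$ maximal and $a_j$ minimal, and blow up $(x_i,x_j)$. One of these exponents is replaced by $a_i+a_j$, which lies strictly between them. The other is kept, or disappears if $v(x_i)=v(x_j)$. So either $\max a-\min a$ drops, or it is unchanged and the number of extremal exponents drops.

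(ii) If $a\ne0$ and $v(x^a)=0$, then the above process turns $x^a$ into a unit. A step that preserves the length of the boundary acts invertibly on exponents, so some step shortens the boundary. Now use induction on its length.

(iii) Choose $N$ with $v(\nu^N)>v(x_1\cdots x_r)$. By (i) we can achieve that $x_1\cdots x_r$ divides $\nu^N$. Every new boundary element divides $x_1\cdots x_r$.
\end{proof}

\subsection{Log smooth extensions}

\subsubsection{Log differentials}
An \emph{extension of marked rings} is an extension $A\subseteq B$, essentially of finite type, that takes monomials to monomials. Let $x$ and $y$ be the boundaries and let $d=\trdeg(\Frac(B)/\Frac(A))$. We call $d$ the \emph{relative dimension}.

Choose a subfield $k\subseteq A$ over which $k_A$ is algebraic. Let $\Oml_{B/k}$ be obtained from $\Omega_{B/k}$ by adjoining generators $\dlog y_j$ with relations $y_j\dlog y_j=dy_j$. Then $\dlog f$ is defined for any monomial $f$. The quotient of $\Oml_{B/k}$ by $dA$ and the elements $\dlog x_i$ is denoted $\Oml_{B/A}$. It is independent of $k$, and it is a finite $B$-module of generic rank $d$.

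We say that the extension is \emph{log smooth} if $\Oml_{B/A}$ is generated by $d$ elements, or, equivalently, is free. Counting generators shows that log smooth extensions are closed under composition. A toric transform $B\to B'$ is log smooth, because $\Oml_{B'/B}=0$.

\begin{lem}\label{critlem}
Let $A\subseteq B$ be an extension of marked rings, and complete $x=(x_1,\dots,x_r)$ to a regular family of parameters $(x,z)$ of $A$.

(i) If the extension is log smooth, then $(y,z)$ is a partial family of parameters of $B$.

(ii) The converse holds if the matrix of exponents of $x$ with respect to $y$ has rank $r$.
\end{lem}
\begin{proof}
Let $(y,y')$ be a regular family of parameters of $B$, and let $u$ lift a transcendence basis of $k_B/k_A$. The space $E=\Oml_{B/k}\otimes k_B$ has basis $\dlog y,dy',du$. By the dimension formula, $\dim E=\dim A+d$. The space $\Oml_{B/A}\otimes k_B$ is the quotient of $E$ by the $\dim A$ vectors $\dlog x,dz$. So log smoothness means that these vectors are independent.

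The vectors $dz$ lie in the span of $dy'$, which is $\m_B/(\m_B^2+(y))$. Modulo $dy'$ and $du$, the vectors $\dlog x$ are the rows of the exponent matrix. Both claims follow.
\end{proof}

\subsubsection{Base change}
Admissible transforms of the base can be followed by admissible transforms of the larger ring.

\begin{lem}\label{baselem}
Let $A\subseteq B$ be log smooth and let $A\to A'$ be an admissible sequence. There is an admissible sequence $B\to B'$ such that $A'\subseteq B'$ is an extension of marked rings and $\Oml_{B'/A'}$ is generated by the image of $\Oml_{B/A}$. In particular, $A'\subseteq B'$ is log smooth.
\end{lem}
\begin{proof}
We can assume that $A\to A'$ is a single transform, with center $\cc=(x_I,z_J)$ and exceptional element $e$. If $I$ is empty, let $B'$ be the transform with center $(z_J)$. It is admissible by Lemma~\ref{critlem}(i).

If $I$ is not empty, toric transforms of $B$ allow us to assume that $(x_I)B$ is generated by a monomial $m$. We construct monomials $m_0=1,m_1,\dots$ dividing $m$ such that $B_i=B[z_J/m_i]_V$ is obtained from $B$ by an admissible sequence and has boundary $y$. If $m/m_i$ or one of the $z_j/m_i$ is a unit of $B_i$, we stop and set $B'=B_i$. Otherwise $(y,z_J/m_i)$ is a partial family of parameters of $B_i$. Choose a boundary element, say $y_1$, dividing $m/m_i$, and blow up $(y_1,z_J/m_i)$. If $y_1$ has minimal value among these generators, we obtain $B_{i+1}$ with $m_{i+1}=m_iy_1$. If not, then $e$ is one of the $z_j$, the transform is
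\[B'=B[e/m_i,\ z_J/e,\ m_iy_1/e]_V,\]
and we stop. The process ends because $m$ has finitely many prime factors.

In all cases $\cc B'=eB'$ and $e$ is a monomial of $B'$. Hence $A'\subseteq B'$ is an extension of marked rings. Up to localization, $B'$ is generated over $B$ by the elements $z_j/e\in A'$ and by Laurent monomials in $y$ and $e$. Its boundary also consists of such Laurent monomials. Since $\dlog e=0$ in $\Oml_{B'/A'}$, this module is generated by the image of $\Oml_{B/A}$.
\end{proof}

\subsection{Relative principalization}

\begin{theor}\label{printh}
Let $A\subseteq B$ be log smooth and let $0\neq f\in B$. There are admissible sequences $A\to A'$ and $B\to B'$ such that $A'\subseteq B'$ is log smooth and $f$ is a monomial of $B'$.
\end{theor}
\begin{proof}
We use induction on the relative dimension $d$. If $d=0$, then $f$ divides a non-zero element of $A$, and we apply Theorem~\ref{resth}(i) and Lemma~\ref{baselem}.

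Let $d>0$. Choose a basis $\dlog t_1,\dots,\dlog t_d$ of $\Oml_{B/A}$ in which each $t_i$ is a boundary element or a unit. The $t_i$ are algebraically independent over $A$. Mark $C=A[t_1,\dots,t_{d-1}]_V$ by the boundary of $A$ and the non-invertible elements among $t_1,\dots,t_{d-1}$. Then $A\subseteq C$ and $C\subseteq B$ are log smooth, of relative dimensions $d-1$ and $1$. By induction and Lemma~\ref{baselem} we have the following operation.
\begin{itemize}
\item[($*$)] Any non-zero element of $C$ can be made a monomial by admissible transforms of the three rings. Both extensions stay log smooth, and a generator of $\Oml_{B/C}$ stays a generator.
\end{itemize}

Let $\partial$ be the $C$-derivation of $B$ dual to a generator of $\Oml_{B/C}$, and set
\[I_\rho(f)=(f,\partial f,\dots,\partial^\rho f).\]
This ideal does not change when $\partial$ is multiplied by a unit. For a monomial $m$ we have $\partial m\in mB$, and hence $I_\rho(mf)=mI_\rho(f)$. The \emph{order} of $f$ is the least $\rho$ with $I_\rho(f)=B$, if there is one. Elements of order zero are units.

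Step 1. {\it We can assume that $f$ has finite order.} Put $t=t_d$ and take $\partial$ dual to $\dlog t$. Replacing $f$ by a non-zero multiple, we can assume that $f=\sum c_it^i$ with $c_i\in C$. By ($*$) we make all non-zero $c_i$ monomials. After toric transforms of $B$, one of the terms $c_it^i$, say $m$, divides the others. We have
\[\partial^jf/m=\sum_i i^j\,c_it^i/m.\]
Since Vandermonde matrices are invertible over $\QQ$, one of these elements is a unit. So $f/m$ has finite order, and we replace $f$ by it.

Step 2. {\it If $f$ has order $\rho>0$, then after admissible transforms $f$ is a monomial times an element of smaller order.} Set $z=\partial^{\rho-1}f$. Then $z\in\m_B$ and $\partial z$ is a unit. By Zariski's lemma on derivations, $\wh B=H[[z]]$, where $H$ is the kernel of $\partial$ on $\wh B$. Note that $C\subseteq H$. Integrating $1/\partial z$ with respect to $z$, we find $\zeta\in z\wh B^\times$ with $\partial\zeta=1$. Write
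\[f=\sum_{i\ge0}c_i\zeta^i,\qquad c_i\in H.\]
The $C$-linear isomorphism $H\simeq\wh B/(z)$ takes $c_i$ to the class of $\partial^if/i!$, which lies in $B/(z)$. In particular, $c_\rho$ is a unit and $c_{\rho-1}=0$.

Let $y$ be the boundary of $B$. As $\partial$ takes $(y)+\m_B^2$ to $\m_B$, the family $(y,z)$ is a partial family of parameters. Since $dz$ generates $\Oml_{B/C}$, the fraction field of $B/(z)$ is algebraic over that of the image of $C$. Therefore each non-zero $c_i$ divides in $H$ a non-zero element $g_i\in C$.

Apply ($*$) to the product of the $g_i$ with $i<\rho$, and let $C_1\subseteq B_1$ be the result. The derivation $\partial$ is unchanged, so we can still add $z$ to the boundary of $B_1$. After that $\Oml_{B_1/C_1}$ is generated by $\dlog z$. Each non-zero term $c_i\zeta^i$ with $i\le\rho$ is now a unit of $\wh B_1$ times a monomial. After a toric sequence $B_1\to B_2$, one of these monomials, say $m$, divides the others. Then $m$ divides $f$ in $\wh B_2$, and hence in $B_2$.

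The derivation $D=\zeta\partial$ of $\wh B_2$ is a unit multiple of the derivation dual to $\dlog z$, and
\[D^jf/m\equiv\sum_{i\le\rho,\ i\neq\rho-1}i^j\,c_i\zeta^i/m \pmod{\m_{\wh B_2}}.\]
The sum runs over $\rho$ indices, and one of the elements $c_i\zeta^i/m$ is a unit. By the Vandermonde argument, $D^jf/m$ is a unit for some $j\le\rho-1$. So $f/m$ has order at most $\rho-1$. Iterating this step proves the theorem.
\end{proof}

\begin{cor}\label{refcor}
Let $R\subseteq S$ be an extension of excellent regular local rings, essentially of finite type, which admits a monomialization along a valuation ring $V$ of $\Frac(S)$. Let $0\ne f\in S$. Then there is a monomialization $R'\subseteq S'$ with regular families of parameters $(\xi,z)$ of $R'$ and $(y,z,z')$ of $S'$ such that:

(i) up to units, $\xi_1,\dots,\xi_r$ are monomials in $y$, and their exponent matrix has rank $r$;

(ii) up to units, $f$ and the exceptional elements of both sequences are monomials in $y$;

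(iii) if $V$ has height one, then $\m_SS'$ is generated by an element $\nu$, and each $y_j$ divides a power of $\nu$.
\end{cor}
\begin{proof}
Take any monomialization and mark both rings by the full families of parameters. The extension is log smooth by Lemma~\ref{critlem}(ii). Apply Theorem~\ref{printh} to the product of $f$, the exceptional elements used so far, and a regular family of parameters of $S$. This gives (ii), which is preserved by further admissible transforms.

By Lemmas~\ref{toriclem}(ii) and \ref{baselem} we make the values of the boundary $\xi$ of $R'$ independent. This gives (i). Then (iii) is achieved by toric transforms of $S'$, using Lemma~\ref{toriclem}(i) and (iii). The extension is still log smooth, so Lemma~\ref{critlem}(i) provides the parameters.
\end{proof}

\section{Valuations of height one}\label{onesec}
In this section $R\subseteq S$ is an extension of regular local rings with $\trdeg(k_S/k_R)<\infty$, and $V$ is a valuation ring of height one of $L=\Frac(S)$ that dominates $S$. We assume neither excellence nor finite generation. Let $\wh V\subset\wh L$ be the completions with respect to $v$. If $B$ is a noetherian local ring dominated by $V$, then $B\subseteq V$ extends to a local homomorphism $\wh B\to\wh V$. So $v$ is defined on $\wh B$, where it may take the value $\infty$ on non-zero elements.

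\subsection{Bounded derivations}

\subsubsection{The extension property}\label{extsec}
A derivation $D\colon B\to\wh L$ is \emph{bounded} if $v$ is bounded below on $D(B)$. Such a derivation is continuous and extends to $\wh B$. We say that $R\subseteq S$ has the \emph{extension property} if each bounded derivation of $R$ extends to a bounded derivation of $S$.

If $B'=B[f_1,\dots,f_s]_V$ with $f_i\in V$, then, by the Leibniz rule, a derivation of $B'$ that is bounded on $B$ is bounded. This has two consequences. First, the extension property is unaffected by replacing $R\subseteq S$ with an extension $R'\subseteq S'$ obtained by monoidal sequences. Second, it holds whenever $S$ is essentially of finite type over $R$, since in characteristic zero derivations extend along field extensions.

\subsubsection{The Jacobian matrix}\label{jacsec}
Choose a subfield $k\subseteq R$ over which $k_R$ is algebraic, and regular families of parameters $x=(x_1,\dots,x_m)$ of $R$ and $y=(y_1,\dots,y_s)$ of $S$. Let $u\subset S$ lift a transcendence basis of $k_S/k_R$, and write $t=(t_1,\dots,t_n)$ for $(u,y)$. Then $\wh S=\ell[[y]]$ for a coefficient field $\ell$ algebraic over $k(u)$. Let $\partial_1,\dots,\partial_n$ be the $k$-derivations of $\wh S$ dual to $t$.

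\begin{lem}\label{jaclem}
The extension property holds if and only if the image of the matrix $(\partial_jx_i)$ in $\wh L$ has rank $m$.
\end{lem}
\begin{proof}
A bounded derivation of $S$ that kills $k[t]$ also kills $\ell[y]$, and hence vanishes. So the bounded $k$-derivations of $S$ are the $\wh L$-linear combinations of the $\partial_j$. Similarly, a bounded $k$-derivation of $R$ is determined by its values on $x$, and these are arbitrary. Thus the rank condition says that all bounded $k$-derivations of $R$ extend.

It remains to note that any bounded derivation of $k$ extends to a bounded derivation of $S$. Indeed, it extends to $\ell$ with the same bound, and then to $\ell[[y]]$ coefficientwise. Subtracting such an extension reduces the general case to that of $k$-derivations.
\end{proof}

\subsection{Algebraic models}

\subsubsection{Models}
A \emph{model} of a regular local $k$-algebra $B$ is a local $k$-homomorphism $B_0\to B$ with the following properties: $B_0$ is regular and essentially of finite type over $k$, a regular family of parameters of $B_0$ is mapped to one of $B$, and $k_B/k_{B_0}$ is algebraic. A model is faithfully flat, and so injective. A $k$-homomorphism congruent to a model modulo $\m_B^2$ is again a model.

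\begin{lem}\label{modellem}
Let $B_0\subseteq B$ be a model, where $B$ is dominated by $V$, and let $B_0\to B'_0$ be a monoidal sequence along $V$. Then $B'=B[B'_0]_V$ is obtained from $B$ by a monoidal sequence, and $B'_0\subseteq B'$ is a model.
\end{lem}
\begin{proof}
It suffices to consider one transform, with center $\cc$. Then $B'$ is the transform with center $\cc B$. By flatness it is a localization of $B'_0\otimes_{B_0}B$. So it is flat over $B'_0$, and its closed fiber is a localization of $k_{B'_0}\otimes_{k_{B_0}}k_B$ at a prime. This is a field algebraic over $k_{B'_0}$.
\end{proof}

\subsubsection{Perturbations}
Monoidal sequences are stable under small perturbations.

\begin{lem}\label{pertlem}
Let $A\to A'$ be a monoidal sequence, and let $e$ be the product of its exceptional elements. Let $j\colon A'\to C$ be an extension of local domains and let $I\subseteq\m_C$ be an ideal. Then any homomorphism $\alpha\colon A\to C$ congruent to $j$ modulo $j(e)I$ extends to a local homomorphism $A'\to C$ congruent to $j$ modulo $I$.
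\end{lem}
\begin{proof}
By induction it suffices to consider one transform, with center $\cc$. We have $\alpha(e)\in j(e)(1+I)$, so $\alpha(c)/\alpha(e)\in j(c/e)+I$ for $c\in\cc$. Thus $\alpha$ extends to $A[\cc/e]$, and the extension is congruent to $j$ modulo $I$. The two maps pull $\m_C$ back to the same prime, so $\alpha$ extends to $A'$.
\end{proof}

\subsubsection{The key lemma}
We now show that the extension becomes algebraic in suitable formal coordinates.

\begin{lem}\label{keylem}
Assume that $R\subseteq S$ has the extension property. Then there exist a monoidal sequence $S\to B$ along $V$, a localization $P$ of a polynomial ring $k[w_1,\dots,w_n]$ at a prime ideal, and a model $\iota\colon P\to\wh B$ such that $x_1,\dots,x_m\in\iota(P)$ and the composition $P\to\wh B\to\wh V$ is injective.
\end{lem}
\begin{proof}
By Lemma~\ref{jaclem} we can choose $x_{m+1},\dots,x_n$ among the $t_j$ so that $J=\det(\partial_jx_i)\in\wh S$ has finite value.

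Step 1. {\it Making the Jacobian monomial.} Choose $c$ with $c\min_jv(y_j)>v(J)$, and choose $J_0\in\ell[y]$ congruent to $J$ modulo $\m_S^c\wh S$. Then $v(J_0)=v(J)$, and $J_0$ divides a non-zero $g\in k(u)[y]$.

The ring $T=k(u)[y]_{(y)}$ is a model of $S$. Mark it by the empty boundary. By Theorem~\ref{resth}(i) and Lemma~\ref{toriclem}(i) there is an admissible sequence $T\to T'$ such that $g$ is a monomial and $\m_TT'$ is generated by a monomial $\mu$. Let $S\to B$ be the sequence given by Lemma~\ref{modellem}, so that $\m_SB=\mu B$.

In $\wh B$ the element $J_0$ is a unit times a monomial of $T'$, of value less than $v(\mu^c)$. After further toric transforms of $T'$, this monomial divides $\mu^c$ and every monomial divides a power of $\mu$. Then $J$ is a unit multiple of $J_0$ in $\wh B$.

The ring $T'[1/\mu]$ is a localization of $T$. Hence $dt_1\wedge\dots\wedge dt_n$ equals $\Delta$ times a generator of $\Omega^n_{T'/k}$, where $\Delta$ divides a power of $\mu$. Fix $a$ such that $J\Delta$ divides $\mu^a$ in $\wh B$, and set $N=2a+2$.

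Step 2. {\it Approximating $x$ by rational functions.} Choose a finite extension $\ell_0\subseteq\ell$ of $k(u)$ and elements $\phi_i\in\ell_0[y]$ with $x_i\equiv\phi_i$ modulo $\m_S^N\wh S$, for $1\le i\le n$. Let $T''$ be the localization of $T'\otimes_{k(u)}\ell_0$ at the preimage of $\m_{\wh B}$. It is essentially \'etale over $T'$ and is a model of $\wh B$.

There is an essentially \'etale local homomorphism $P\to T''$, with $P$ as in the statement, such that $P\to T''/(\mu^N)$ is onto. This is the usual projection argument, cf.\ \cite{L}. Namely, view $T''$ as a local ring of a smooth affine $k$-variety on which $\mu^N$ defines a hypersurface $Z$, and specialize its point to a closed point $\theta\in Z$. A general linear projection to $\mathbf{A}^n_k$ is finite, is \'etale at $\theta$, and separates each geometric point over $\theta$ from all other geometric points of $Z$. So it restricts to a closed immersion of $Z$ over a neighborhood of the image of $\theta$.

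Choose $\psi_i\in P$ with $\psi_i\equiv\phi_i$ modulo $\mu^NT''$. Let $\psi'=(\partial\psi_i/\partial w_j)$ and $\delta=\det\psi'$. Modulo $\mu^{N-1}\wh B$ we have
\[\delta\equiv\det(\partial\phi/\partial t)\det(\partial t/\partial w)\equiv J\det(\partial t/\partial w),\]
and the last determinant is a unit multiple of $\Delta$. Since $N-1>a$, the element $\delta$ divides $\mu^a$ in $\wh B$. Therefore $x-\psi=\delta^2\epsilon$ for a vector $\epsilon$ with entries in $\m_{\wh B}^2$.

Step 3. {\it Correcting the coordinates.} Taylor's formula gives
\[\psi(w+\delta\eta)=\psi(w)+\delta\psi'\eta+\delta^2F(\eta),\]
where $F$ is a vector of power series over $P$ of order at least two. Let $\psi^*$ be the adjugate of $\psi'$. Successive approximation solves $\eta=\psi^*(\epsilon-F(\eta))$ with the entries of $\eta$ in $\m_{\wh B}^2$. Then $\psi(w+\delta\eta)=x$. Thus $w\mapsto w+\delta\eta$ defines a model $\iota\colon P\to\wh B$ with $\iota(\psi_i)=x_i$ for all $i\le n$.

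Since $\delta\ne0$, the $\psi_i$ form a transcendence basis of $\Frac(P)$ over $k$. So any non-zero $f\in P$ divides a non-zero $G(\psi)\in k[\psi]$. Its image $G(x)$ is a non-zero element of $S$, and hence $v(\iota(f))\le v(G(x))<\infty$.
\end{proof}

\subsection{The main theorem in height one}

\begin{theor}\label{heightoneth}
Let $R\subseteq S$ be an extension of regular local $\QQ$-algebras with $\trdeg(k_S/k_R)<\infty$, and let $V$ be a valuation ring of height one of $\Frac(S)$ that dominates $S$. Then $R\subseteq S$ admits a monomialization along $V$ if and only if every bounded derivation $R\to\wh L$ extends to a bounded derivation $S\to\wh L$.
\end{theor}
\begin{proof}
For a monomial extension, the matrix with entries $x_i^{-1}y_j\,\partial x_i/\partial y_j$ is congruent to $(a_{ij})$ modulo the maximal ideal, so it has rank $m$ over $\wh L$. Necessity now follows from Lemma~\ref{jaclem} and \S\ref{extsec}.

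Conversely, take $B$ and $\iota\colon P\to\wh B$ from Lemma~\ref{keylem}, and write $x_i=\iota(\psi_i)$. The ring $A=k[\psi_1,\dots,\psi_m]_{(\psi_1,\dots,\psi_m)}$ is dominated by $P$, and $\iota$ restricts to a model $\alpha\colon A\to R$.

Step 1. {\it Monomializing the algebraic extension.} The embedding $P\to\wh V$ induces a valuation of height one on $\Frac(P)$. By Theorem~\ref{cutth} and Corollary~\ref{refcor} there is a monomialization $A'\subseteq P'$ along it, with parameters $(\xi,z)$ of $A'$ and $(\eta,z,z')$ of $P'$ and with $\m_PP'=\nu P'$. Here the $\xi_i$ and all exceptional elements are monomials in $\eta$, and each $\eta_j$ divides a power of $\nu$. Let $e$ be the product of the exceptional elements of both sequences. Choose $M\ge2$ such that $e\,\xi_1\cdots\xi_r\,\nu^2$ divides $\nu^M$.

Step 2. {\it Transforming $B$.} Approximating the elements $\iota(w_j)$ by elements of $B$, we obtain a model $\beta\colon P\to B$ with
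\[\beta\equiv\iota\pmod{\m_B^M\wh B}.\]
Note that $\m_B\wh V=\iota(\nu)\wh V$. Lemma~\ref{pertlem}, applied to $\iota\colon P'\to\wh V$, shows that $\beta$ extends to a local homomorphism $P'\to\wh V$. In other words, when $P$ is embedded in $B$ by $\beta$, the sequence $P\to P'$ is a monoidal sequence along $V$. Lemma~\ref{modellem} gives a monoidal sequence $B\to B'$ and a model $\beta\colon P'\to B'$. We have $\m_BB'=\beta(\nu)B'$.

Step 3. {\it Transforming $R$.} The homomorphisms $\alpha,\beta\colon A\to B$ are congruent modulo $\m_B^M$, and hence modulo $\beta(\nu)^M$ in $B'$. By Lemma~\ref{pertlem}, $\alpha$ extends to a local homomorphism $A'\to B'$ such that
\[\alpha\equiv\beta\pmod{\beta(\xi_1\cdots\xi_r\,\nu^2)B'}.\]
By Lemma~\ref{modellem}, the ring $R'=R[\alpha(A')]_V\subseteq B'$ is obtained from $R$ by a monoidal sequence, and $(\alpha(\xi),\alpha(z))$ is a regular family of parameters of $R'$.

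The congruence shows that $\alpha(\xi_i)$ is a unit multiple of $\beta(\xi_i)$, and that $\alpha(z_j)\equiv\beta(z_j)$ modulo $\m_{B'}^2$. So $(\beta(\eta),\alpha(z),\beta(z'))$ is a regular family of parameters of $B'$, and $R'\subseteq B'$ is monomial in these parameters.
\end{proof}

\begin{cor}\label{formalcor}
Let $k$ be a field of characteristic zero, and let $k[[x_1,\dots,x_m]]\subseteq k[[y_1,\dots,y_n]]$ be an extension of local $k$-algebras whose Jacobian matrix has rank $m$. Then it admits a monomialization along any valuation of height one dominating $k[[y]]$.
\end{cor}
\begin{proof}
Here $\wh S=S$ embeds into $\wh L$, so Lemma~\ref{jaclem} applies.
\end{proof}

\section{Valuations of arbitrary height}\label{heightsec}

\subsection{Lifting monoidal transforms}
Let $\p$ be a prime ideal of a valuation ring $V$. For a ring $A\subseteq V$ we set $\p_A=\p\cap A$ and $\ol A=A/\p_A$, and we write $A_\p$ for the localization of $A$ at $\p_A$.

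\subsubsection{Lifting from the localization}

\begin{lem}\label{loclem}
Let $A$ be an excellent regular local ring dominated by $V$.

(i) Let $x$ be a regular family of parameters of $A_\p$. There is a monoidal sequence $A\to A'$ along $V$ with $A'_\p=A_\p$ such that $\p_{A'}$ is generated by a partial family of parameters $x'$ satisfying $x'_i/x_i\in A_\p^\times$.

(ii) Any finite subset of $A_\p\cap V$ is contained in a ring $A'$ that is obtained from $A$ by a monoidal sequence along $V$ and satisfies $A'_\p=A_\p$.

(iii) If $A_\p\to C$ is a monoidal sequence along $V_\p$, then $C=A'_\p$ for some monoidal sequence $A\to A'$ along $V$.
\end{lem}
\begin{proof}
(i) We can assume that $x\subset A$. Apply Theorem~\ref{resth}(ii) to the ideal generated by $\prod x_i$. It is monomial at $\p_A$, so $A'_\p=A_\p$. The prime factors of the $x_i$ in $A'$ belong to one regular family of parameters. Each $x_i$ has exactly one factor $x'_i$ in $\p_{A'}$, and it occurs with multiplicity one. The prime ideal $(x')\subseteq\p_{A'}$ generates the maximal ideal of $A_\p$, so it equals $\p_{A'}$.

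(ii) It suffices to treat one element $a/b$, where $a,b\in A$ and $b\notin\p$. Apply Theorem~\ref{resth}(ii) to the ideal $(a,b)$, which is trivial at $\p_A$. It becomes principal, and it is generated by $b$ because $a/b\in V$.

(iii) It suffices to treat one transform. By (i) we can assume that its center is generated by a partial family of parameters of $A$, and then we blow up this family.
\end{proof}

\subsubsection{Lifting from the quotient}\label{quotsec}
Assume that $\p_A$ is generated by a partial family of parameters $x$. Consider a monoidal transform of $\ol A$ along $V/\p$, and blow up the preimage of its center in $A$. A lift $e$ of the exceptional element is not in $\p$, so it has smaller value than each $x_i$ and is an exceptional element for the resulting ring $A_1$. The family $x/e$ is a partial family of parameters of $A_1$, and $A_1/(x/e)$ is the given transform of $\ol A$. In particular, $\p_{A_1}=(x/e)$.

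By iteration, any monoidal sequence $\ol A\to C$ lifts to a monoidal sequence $A\to A'$ with $\ol{A'}=C$ and $\p_{A'}=(x/b)$, where $b$ is the product of the exceptional elements.

\subsubsection{Tubular neighborhoods}
The next lemma uses the blowings up of \cite[\S2]{T2} to lift divisibility from $\ol A$ to $A$.

\begin{lem}\label{tubelem}
Let $A$ be a regular local ring dominated by $V$, with a regular family of parameters $(y,z)$ such that $\p_A=(y)$. Set $\zeta=\prod z_j$, $A_l=A[y/\zeta^l]_V$ and $A_\infty=\bigcup_lA_l$.

(i) The ring $A_l$ is obtained from $A$ by a monoidal sequence, $(y/\zeta^l,z)$ is a regular family of parameters of $A_l$, and $\ol{A_l}=\ol A$.

(ii) Let $f\in A_\infty$. If the image of $f$ in $\ol A$ is a multiple (resp.\ a unit multiple) of $\ol z^\gamma$, then $f$ is a multiple (resp.\ a unit multiple) of $z^\gamma$ in $A_\infty$.
\end{lem}
\begin{proof}
For (i), repeatedly lift the trivial transforms of $\ol A$ with centers $(\ol z_j)$ as in \S\ref{quotsec}. For (ii), note that $A_\infty$ is local and that the kernel of $A_\infty\to\ol A$ is generated by the elements $y_i/\zeta^l$ for all $i$ and $l$. So this kernel is contained in $z^\gamma\m_{A_\infty}$.
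\end{proof}

\subsection{The main theorem}

\begin{theor}\label{mainth}
Let $R\subseteq S$ be an extension of excellent regular local $\QQ$-algebras such that $S$ is essentially of finite type over $R$. Let $V$ be a valuation ring of $\Frac(S)$ dominating $S$. Then $R\subseteq S$ admits a monomialization $R'\subseteq S'$ along $V$.

Moreover, one can achieve that a given non-zero $f\in S$ and all exceptional elements of both sequences are, up to units, monomials in the parameters of $S'$ that exhibit the monomial form.
\end{theor}
\begin{proof}
By Corollary~\ref{refcor}, the second assertion follows from the first. The height $h$ of $V$ is finite by Abhyankar's inequality \cite{Ab}, and we use induction on it. If $h=0$, both rings are fields. If $h=1$, we apply Theorem~\ref{heightoneth} and \S\ref{extsec}. So let $h\ge2$ and choose a non-zero, non-maximal prime $\p\subset V$. Both $V_\p$ and $V/\p$ have height less than $h$.

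Step 1. {\it We can assume that $\p_R=(x_1,\dots,x_c)$ and $\p_S=(y_1,\dots,y_d)$ are generated by partial families of parameters, and that
\[x_i=\delta_i\,y^{a_i},\qquad\delta_i\in S\setminus\p_S,\]
where the vectors $a_1,\dots,a_c$ are linearly independent.}

By induction, $R_\p\subseteq S_\p$ has a monomialization along $V_\p$. Lift both sequences by Lemma~\ref{loclem}(iii). Apply Lemma~\ref{loclem}(i) to the transform of $R$ and the parameters of the monomial form. The resulting ring is essentially of finite type over $R$, so by Lemma~\ref{loclem}(ii) we can make the transform of $S$ contain it. Then apply Lemma~\ref{loclem}(i) to the transform of $S$. The last three operations do not change the localizations at $\p$. We obtain the displayed equations with $\delta_i\in S_\p^\times$, and $\delta_i\in S$ because $S$ is factorial.

Step 2. {\it Monomializing the quotient.} The extension $\ol R\subseteq\ol S$ satisfies the assumptions of the theorem, and the restriction of $V/\p$ to $\Frac(\ol S)$ has height less than $h$. Apply the induction hypothesis, including the second assertion, with $f=\prod\ol\delta_i$. Lift the two sequences as in \S\ref{quotsec} to sequences $R\to R'$ and $S\to S'$. Let $b$ and $b'$ be the products of their exceptional elements.

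We obtain regular families of parameters $(x/b,w)$ of $R'$ and $(y/b',z)$ of $S'$ with the following properties. The ring $\ol{R'}$ is contained in $\ol{S'}$. Up to units, the $\ol w_j$ are monomials in $\ol z$ with linearly independent exponent vectors $c_j$. Up to units, the $\ol\delta_i$ and the images of all exceptional elements are also monomials in $\ol z$. At this stage $R'$ need not be contained in $S'$. Form the rings $S'_l$ and $S'_\infty$ of Lemma~\ref{tubelem}.

Step 3. {\it For large $l$ we have $R'\subseteq S'_l$.} Write the sequence as $R=R_0\to\dots\to R_s=R'$, and assume that $R_i\subseteq S'_\infty$. Let $\cc$ and $e$ be the center and the exceptional element of the next transform. By Lemma~\ref{tubelem}(ii), $e$ is a unit multiple of some $z^\gamma$ in $S'_\infty$. For $g\in\cc$ we have $\ol g/\ol e\in\ol{R'}\subseteq\ol{S'}$, so the same lemma gives $g/e\in S'_\infty$. Since $V$ dominates $S'_\infty$, we get $R_{i+1}\subseteq S'_\infty$. Thus $R'\subseteq S'_\infty$. As $R'$ is essentially of finite type over $R$, it lies in $S'_l$ for large $l$.

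Step 4. {\it For large $l$ the extension $R'\subseteq S'_l$ is monomial.} By Lemma~\ref{tubelem}(ii), for large $l$ each of $w_j$, $\delta_i$, $b$ and $b'$ is a unit of $S'_l$ times a monomial in $z$. Put $y'=y/(b'\zeta^l)$, so that $(y',z)$ is a regular family of parameters of $S'_l$. Up to units of $S'_l$ we have
\[x_i/b=(y')^{a_i}z^{\gamma_i},\qquad w_j=z^{c_j}.\]
The integer vectors $\gamma_i$ are non-negative because $x_i/b\in S'_l$. The exponent matrix is block triangular, and both diagonal blocks have independent rows. So its rank is $\dim R'$.
\end{proof}

\subsection{Complements}

\subsubsection{Morphisms of schemes}
By a \emph{local blowing up} we mean the blowing up of an open subscheme along a regular center.

\begin{cor}
Let $f\colon X\to Y$ be a dominant morphism of finite type between integral regular excellent noetherian $\QQ$-schemes. There are finitely many morphisms $f_i\colon X_i\to Y_i$ compatible with $f$, where $X_i\to X$ and $Y_i\to Y$ are compositions of local blowings up, such that:

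(i) every valuation of the function field of $X$ with a center on $X$ lifts to some $X_i$;

(ii) there are snc divisors $D_i\subset Y_i$ and $E_i\subset X_i$ with $f_i^{-1}(D_i)\subseteq E_i$, for which the sheaf of relative log differentials of $f_i$ is locally free.
\end{cor}
\begin{proof}
For each valuation, Theorem~\ref{mainth} gives a monomial extension of local rings, which is log smooth by Lemma~\ref{critlem}(ii). By excellence, regularity of the centers and the snc condition are open, so this extension spreads out to a morphism satisfying (ii). The valuations that lift to its source form an open subset of the Riemann--Zariski space of $X$, and this space is quasi-compact.
\end{proof}

\subsubsection{The role of finite generation}
In height two, the finite type assumption cannot be replaced by a condition on the rank of the Jacobian matrix.

\begin{exam}\label{example}
Embed $R=k[s,t]_{(s,t)}$ into $S=k[[s,w]]$ by $t=\exp(s)-1+w^2$. The Jacobian determinant is $2w$. By Theorem~\ref{heightoneth} and Lemma~\ref{jaclem}, the extension can be monomialized along every valuation of height one.

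Let $V$ be the composition of the $w$-adic and $s$-adic valuations, and put $O=S_{(w)}$. Since $\exp(s)$ is transcendental over $k(s)$, all non-zero elements of $K=k(s,t)$ are units of $O$. Suppose that $R'\subseteq S'$ is a monomialization along $V$. Both rings have residue field $k$ and dimension two. Let $x_1,x_2$ and $y_1,y_2$ be the parameters of the monomial form. As $\det(a_{ij})\neq0$, each $y_j$ divides $x_1x_2$, and so it is a unit of $O$.

The $S'$-submodule of $O\,ds\oplus O\,dw$ generated by $dS'$ is finite and contains $ds$ and $dw$. By Nakayama's lemma it is generated by $dy_1$ and $dy_2$. Hence $dy_1\wedge dy_2\in O^\times ds\wedge dw$. The monomial form then gives $dx_1\wedge dx_2\in O^\times ds\wedge dw$. This is impossible, because $dx_1\wedge dx_2$ lies in $K^\times ds\wedge dt=wK^\times ds\wedge dw$.
\end{exam}

\end{document}
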